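\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Eigenfunctions on products of spheres]{Sharp $L^p$ bounds for eigenfunctions on products of spheres for all $p\geq 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a $d$-dimensional product of $r$ rank-one symmetric spaces of compact type, none of dimension greater than $(d-r)/2$. For $r\geq 6$, and for $r=5$ if no factor is a surface, we determine the growth exponent of the $L^p$ norms of Laplace--Beltrami eigenfunctions on $M$ for every $p\geq 2$, when the metric is rational. The critical exponent is $2(d+r)/(d+r-4)$, and above it the bound has no $\eps$-loss. Sharp restriction bounds for arbitrary submanifolds above this exponent follow, and the method gives sharp Strichartz estimates for all $p$. The main tool is a two-sided transference principle between spectral projectors on $M$ and exponential sums on boxes in $\T^r$.
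\end{abstract}

\maketitle

\section{Introduction}
Consider a compact Riemannian manifold $M$ of dimension $d$ and an eigenfunction $f$ with $\Delta f=-N^2f$, $N>1$. For $2\leq p\leq\infty$ we always write
$$s=\frac12-\frac1p.$$
The basic measure of the concentration of $f$ is the ratio $\|f\|_{L^p}/\|f\|_{L^2}$. It is controlled by Sogge's theorem \cite{Sog88}:
\begin{align}\label{eq: Sogge}
\|\mathbf 1_{[N,N+1]}(\sqrt{-\Delta})\|_{L^2\to L^p}\lesssim
\begin{cases}
N^{\frac{d-1}{2}s}, & 2\leq p\leq \frac{2(d+1)}{d-1},\\
N^{\frac{d-1}{2}-\frac dp}, & \frac{2(d+1)}{d-1}\leq p\leq\infty.
\end{cases}
\end{align}
Eigenfunctions on spheres attain these bounds. On manifolds where they do not, the true exponent is rarely known for all $p$. For flat tori this is the discrete restriction problem of Bourgain \cite{Bou93}; see \cite{BD15,Pez26}.

We solve the problem for a large family of symmetric spaces of high rank. Let $M=M_1\times\cdots\times M_r$, where $M_j$ is a compact rank-one symmetric space (CROSS) of dimension $d_j\geq2$, and put $d_{\max}=\max_j d_j$. If $\Delta_j$ is the Laplacian of $M_j$ scaled to have diameter $\pi$, then $\Delta=\sum_jc_j\Delta_j$ with $c_j>0$. The metric is called \textit{rational} if the $c_j$ are commensurable.

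\begin{theorem}\label{thm: main}
Suppose that $r\geq6$, or that $r=5$ and $d_j\geq3$ for all $j$. Suppose also that
\begin{align}\label{eq: balance}
2d_{\max}\leq d-r,
\end{align}
and let $p_c=2+\frac{8}{d+r-4}$. If $\Delta f=-N^2f$, $N>1$, then
\begin{align}
\|f\|_{L^p(M)}&\lesssim_\eps N^{\frac{d-r}{2}(\frac12-\frac1p)+\eps}\|f\|_{L^2(M)}, && 2\leq p\leq p_c,\label{eq: small p}\\
\|f\|_{L^p(M)}&\lesssim N^{\frac{d-2}{2}-\frac dp}\|f\|_{L^2(M)}, && p_c<p\leq\infty.\label{eq: large p}
\end{align}
If \eqref{eq: balance} fails, then \eqref{eq: small p} still holds for $2\leq p\leq 2+\frac{4}{d_{\max}+r-2}$, and \eqref{eq: large p} for $p>2+\frac{4}{d-d_{\max}-2}$. The bound \eqref{eq: small p} is sharp up to the $\eps$, and \eqref{eq: large p} is sharp for rational metrics.
\end{theorem}

Condition \eqref{eq: balance} is automatic when the factors have equal dimensions. The two powers of $N$ agree at $p_c$, so \eqref{eq: large p} is false for $p<p_c$.

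\begin{corollary}\label{cor: res}
Let $S$ be any compact smooth $k$-dimensional submanifold of $M$. Whenever Theorem \ref{thm: main} gives \eqref{eq: large p}, we have
\begin{align}\label{eq: res}
\|f\|_{L^p(S)}\lesssim N^{\frac{d-2}{2}-\frac kp}\|f\|_{L^2(M)}.
\end{align}
For rational metrics this is sharp for every $S$.
\end{corollary}

For the Schr\"odinger equation the method works from rank two on.

\begin{theorem}\label{thm: str}
Suppose that $r\geq2$, $2d_{\max}\leq d-r+2$, and the metric is rational. Then for all $p\geq2$,
$$\|e^{it\Delta}g\|_{L^p([0,1]\times M)}\lesssim\|g\|_{H^\sigma(M)}\quad\text{if}\quad \sigma>\max\left\{\frac{d-r}{2}\Big(\frac12-\frac1p\Big),\ \frac d2-\frac{d+2}{p}\right\}.$$
The estimate fails if $\sigma$ is smaller than this maximum.
\end{theorem}

\begin{remark}
The problem of sharp bounds for all $p\geq 2$ is posed by Y.~Zhang in \cite{Zha25}. For $r\geq5$, \eqref{eq: large p} was known for $p>2+8/(r-4)$ \cite{Zha21}, and for $p\geq\max_j 2(d_j+1)/(d_j-1)$; see Huang--Sogge--Taylor \cite{HST23} and \cite{Zha25}. On $(\mathbb S^3)^5$ and $(\mathbb S^2)^6$ these results require $p\geq4$ and $p\geq6$, whereas $p_c=5/2$ and $p_c=18/7$. For general product manifolds, C.~Zhang \cite{CZ26} found the optimal logarithmic improvement of \eqref{eq: Sogge} on windows of width $1/\log N$. Joint eigenfunctions of all invariant differential operators are treated by Marshall \cite{Mar16} and Harris--Hou--Huang \cite{HHH26}. The difficulty in our problem is that one Laplace eigenspace can contain about $N^{r-2}$ joint eigenspaces. Estimate \eqref{eq: small p} says that, up to $p_c$, superposing them costs only $N^\eps$.
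\end{remark}

\begin{remark}
In \cite{Zha25}, \eqref{eq: res} is proved for all $p\geq2$ when $r\geq5$, all $d_j\geq3$, and $S$ lies in a maximal flat. Other submanifolds and two-dimensional factors are left there as open questions. Corollary \ref{cor: res} covers both, in its range of $p$.
\end{remark}

\begin{remark}
Strichartz estimates with the exponent $\frac d2-\frac{d+2}p$ were proved in \cite{Zha21} for $p\geq2+8/r$, and, with an $\eps$-loss, in \cite{Zha23} for products of odd-dimensional spheres in a range contained in $p>2+4/r$. The threshold in Theorem \ref{thm: str} is $2+8/(d+r)$. The case $r=1$ is due to Huang--Sogge \cite{HS25}, who used bilinear oscillatory integral estimates to relate Zoll surfaces to the circle. Their reduction is the closest precedent we know for Theorem \ref{thm: trans} below.
\end{remark}

\begin{remark}\label{rem: limits}
Some condition like \eqref{eq: balance} is needed: \eqref{eq: small p} fails at $p_c$ if $2d_{\max}>d+r-2$. When \eqref{eq: balance} fails, we do not determine the exponent between the two ranges in Theorem \ref{thm: main}. We also leave open the eigenfunction problem for $r=3,4$, and for $r=5$ with a two-dimensional factor.
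\end{remark}

We now describe the two estimates behind these results. Functions on real projective spaces lift to spheres, so until Section \ref{sec: sharp} we take all $M_j$ simply connected. To allow for a time variable, let $l\in\{0,1\}$, and let $\T=\mathbb R/2\pi\Z$. For $n\in\Z_{\geq0}^r\times\Z^l$, let $P_n$ be the orthogonal projection of $L^2(M\times\T^l)$ onto the functions that lie in the $n_j$-th eigenspace of $\Delta_j$ for each $j\leq r$ and, if $l=1$, have frequency $n_{r+1}$ on $\T$. Put $P_\Lambda=\sum_{n\in\Lambda}P_n$. A \textit{block} is a set
$$\{n:\ L_j\leq n_j+1<2L_j,\ j=1,\ldots,r\},\qquad L_j\in\{1,2,4,\ldots\},$$
and we write $L=\max_jL_j$. For $B=(B_1,\ldots,B_r)$ with $B_j\geq1$, let
$$R_B=\{\theta\in\T^{r+l}:\ |\theta_j|\leq 1/B_j,\ j=1,\ldots,r\},$$
$$\K_p(\Lambda,B)=\sup_{\|z\|_{\ell^2}\leq1}\Big\|\sum_{n\in\Lambda}z_ne^{in\cdot\theta}\Big\|_{L^p(R_B)}.$$
The first estimate computes the norm of an arbitrary spectral projector on a block, with no hypothesis on the rank or the dimensions.

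\begin{theorem}\label{thm: trans}
Let $r\geq1$, let $\Lambda$ be a finite subset of a block, and let $2\leq p\leq\infty$. Put
$$\mathcal C_p(\Lambda)=\sup_{1\leq B_j\leq L_j}\ \K_p(\Lambda,B)\prod_{j=1}^r(L_jB_j)^{(d_j-1)s/2}.$$
Then, uniformly in $\Lambda$,
$$L^{-\eps}\,\mathcal C_p(\Lambda)\lesssim_\eps\|P_\Lambda\|_{L^2(M\times\T^l)\to L^p(M\times\T^l)}\lesssim_\eps L^\eps\,\mathcal C_p(\Lambda).$$
\end{theorem}

The second is a bound for toral eigenfunctions on boxes. For positive integers $a_j,c_j$, let
\begin{align}\label{eq: lambda}
\lambda(n)=\sum_{j=1}^rc_jn_j(n_j+a_j).
\end{align}
Call real numbers $\omega_1,\ldots,\omega_r$ with sum $\omega$ \textit{admissible} if $2\omega_j\leq\omega-2$ for all $j$, and either $r\geq6$ and all $\omega_j\geq1$, or $r=5$ and all $\omega_j\geq2$.

\begin{theorem}\label{thm: torus}
Let $l=0$, and let $\Lambda$ be a subset of a block such that $\lambda$ is constant on $\Lambda$. Let $(\omega_j)$ be admissible and $s=2/(\omega+2r)$. Then for $1\leq B_j\leq L_j$,
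$$\K_p(\Lambda,B)\lesssim_\eps L^\eps\prod_{j=1}^rH_j^{-\omega_js/2},\qquad\text{where } H_j=\max\{1,L_jB_j/L\}.$$
\end{theorem}

To prove Theorem \ref{thm: trans}, we expand functions in wave packets that travel along maximal flats. This turns a spectral multiplier into a convolution on each flat. Since few flats pass near two separated points, the flats can be summed by bilinear interpolation. The packets come from spherical functions whose pole is moved to a complex point, as in the complex source beams of Deschamps \cite{Des71}. They are estimated by a refinement of the positivity of Fourier coefficients used in \cite{Zha25}. The dyadic decomposition of a bilinear form in time follows Keel--Tao \cite{KT98}, and the use of two separated points is in the spirit of Wolff's two-ends argument \cite{Wol01}. Theorem \ref{thm: torus} combines the decoupling theorem \cite{BD15} with the circle method. For related lattice point counts in caps, see \cite{BR12}.

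Section \ref{sec: main} deduces the upper bounds in Theorems \ref{thm: main} and \ref{thm: str} and Corollary \ref{cor: res}. Sections \ref{sec: trans} and \ref{sec: torus} prove Theorems \ref{thm: trans} and \ref{thm: torus}. Section \ref{sec: sharp} contains the examples.

\subsection*{Notation}
We write $X\lesssim Y$ for $X\leq CY$, and $X\simeq Y$ if also $Y\lesssim X$. Constants may depend on $M$, $p$, the weights $\omega_j$, an arbitrarily small $\eps>0$, and an arbitrarily large $A$. Compact groups and homogeneous spaces carry their invariant probability measures. We set $x_+=\max\{x,0\}$ and $m_j=d_j-1$, and $\|\cdot\|_{p\to q}$ is the $L^p\to L^q$ operator norm.

\section{Proof of Theorems \ref{thm: main} and \ref{thm: str}}\label{sec: main}

\subsection{Multipliers and exponential sums}
The eigenvalues of $-\Delta_j$ are $n(n+a_j)$, $n\geq0$, for a positive integer $a_j$. So $-\Delta$ acts on the range of $P_n$ by \eqref{eq: lambda}. We may assume that the $c_j$ are integers. For a rational metric this is a rescaling. In Theorem \ref{thm: main}, for a general metric, choose a $\mathbb Q$-linear map $\ell$ from the rational span of the $c_j$ to $\mathbb Q$ with all $\ell(c_j)\in\Z_{>0}$: approximate a basis by rationals and clear denominators. An eigenfunction of $\Delta$ is then an eigenfunction of $\sum_j\ell(c_j)\Delta_j$ with a comparable eigenvalue.

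Fix $\psi\in C_c^\infty((1/2,4))$ with $0\leq\psi\leq1$ and $\psi=1$ on $[1,2]$. Given a block and $\kappa\in C^\infty(\T^{r+l})$, define
$$\Psi(n)=\prod_{j=1}^r\psi\Big(\frac{n_j+1}{L_j}\Big),\qquad T_\kappa=\sum_n\Psi(n)^2\,\widehat\kappa(n)P_n.$$
If $\Lambda$ lies in the block and $K_\Lambda(\theta)=\sum_{n\in\Lambda}e^{in\cdot\theta}$, then $P_\Lambda=T_{K_\Lambda}$. The following two lemmas serve to remove the $\eps$ in \eqref{eq: large p}. They are proved in Sections \ref{sec: trans} and \ref{sec: torus}.

\begin{lemma}\label{lem: kernel}
Let $l=0$ and $1\leq D\lesssim L$. Suppose that $\kappa(\theta)=0$ whenever $\dist(\theta_j,\{0,\pi\})\leq1/D$ for all $j$. Then $\|T_\kappa\|_{1\to\infty}\lesssim L^{d-r+\eps}(D/L)^{1/2}\|\kappa\|_{L^\infty}$.
\end{lemma}

\begin{lemma}\label{lem: cube}
Let $r\geq5$ and $N^{2/3}\leq D\leq N$. A cube of side $D$ contains $O(D^{r-1}/N)$ points $n\in\Z^r_{\geq0}$ with $\lambda(n)=N^2$.
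\end{lemma}

We use two consequences of decoupling, due to Bourgain--Demeter \cite[Theorems 2.2 and 2.4]{BD15}. If $F$ is a trigonometric polynomial on $\T^r$ whose frequencies are $O(L)$ and lie on a level set of $\lambda$, then
\begin{align}\label{eq: BD1}
\|F\|_{L^{2(r+1)/(r-1)}(\T^r)}\lesssim L^\eps\|F\|_{L^2(\T^r)}.
\end{align}
If $F$ is a trigonometric polynomial on $\T^{r+1}$ with frequencies $(n,-\lambda(n))$, $|n|\lesssim L$, then
\begin{align}\label{eq: BD2}
\|F\|_{L^{2(r+2)/r}(\T^{r+1})}\lesssim L^\eps\|F\|_{L^2(\T^{r+1})}.
\end{align}

For $\Lambda\subset\Z^r$, let $\mu(\Lambda,B)$ be the largest number of points of $\Lambda$ in a translate of $\prod_j[-B_j,B_j]$, divided by $\prod_jB_j$. The function
$$\varphi(\theta)=\prod_{j=1}^r\frac1{B_j}\sum_{|k|\leq B_j}e^{ik\theta_j}$$
is $\gtrsim1$ on $R_B$. If $F$ has frequencies in $\Lambda$, the Cauchy--Schwarz inequality applied to each Fourier coefficient of $\varphi F$ gives
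\begin{align}\label{eq: local L2}
\|F\|^2_{L^2(R_B)}\lesssim\|\varphi F\|^2_{L^2(\T^r)}\lesssim\mu(\Lambda,B)\|F\|^2_{L^2(\T^r)}.
\end{align}
In the variables $x_j=2n_j+a_j$, a level set of $\lambda$ has the equation $\sum_jc_jx_j^2=\mathrm{const}$. Fix all but two of the variables and apply the divisor bound for positive binary quadratic forms. For $\Lambda$ contained in a block and in a level set, we get
\begin{align}\label{eq: divisor}
\mu(\Lambda,B)\lesssim L^\eps(B_jB_k)^{-1},\qquad j\neq k.
\end{align}

\subsection{Eigenfunctions}
\begin{proof}[Proof of the upper bounds in Theorem \ref{thm: main}]
Let $\Lambda=\{n\in\Z_{\geq0}^r:\lambda(n)=N^2\}$ and $m=\sum_jm_j=d-r$. Label the factors so that $d_1=d_{\max}$. The set $\Lambda$ meets $O(N^\eps)$ blocks, all with $L\simeq N$. Since $L_jB_j\leq LH_j$ and $1\leq H_j\leq L$, Theorems \ref{thm: trans} and \ref{thm: torus} show that for any admissible weights,
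\begin{align}\label{eq: weights}
\|P_\Lambda\|_{2\to p}\lesssim N^{\frac s2\left(m+\sum_j(m_j-\omega_j)_+\right)+\eps},\qquad s=\frac{2}{\omega+2r}.
\end{align}
If $\omega_j\geq m_j$ for all $j$, the exponent is $ms/2+\eps$. If $\omega_j\leq m_j$ for all $j$, it is $ds-1+\eps$, because $\omega s/2=1-rs$. Note that $ds-1=\frac{d-2}2-\frac dp$.

Condition \eqref{eq: balance} reads $2m_1\leq m-2$. If it holds, we take $\omega_j=m_j$, and then $p=p_c$. If it fails, we make two choices. First, keep $\omega_1=m_1$ and raise the other weights, not beyond $m_1$, until $\omega=2m_1+2$. These weights are admissible, and $s=1/(d_{\max}+r)$. Second, keep $\omega_j=m_j$ for $j\geq2$ and lower the first weight to $\omega_1=m-m_1-2$. Then $\omega_1\geq m_j$ for $j\geq2$ and $\omega=2\omega_1+2$, so these weights are admissible too, and $s=1/(d-d_{\max})$.

Interpolation with $p=2$ proves \eqref{eq: small p} in the stated ranges. We have also shown that
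\begin{align}\label{eq: endpoint}
\|P_\Lambda\|_{p'\to p}=\|P_\Lambda\|_{2\to p}^2\lesssim N^{2ds-2+\eps}
\end{align}
at the lower endpoint $p_0$ of the range claimed for \eqref{eq: large p}. In both cases $p_0\geq2(d+1)/(d-1)$.

Let $D=N^{9/10}$. Let $\chi_0$ be a smooth cutoff at scale $1/D$ on $\T$, equal to $1$ within $1/D$ of $\{0,\pi\}$, and put $\chi(\theta)=\prod_j\chi_0(\theta_j)$. Write $P_\Lambda=P^0+P^1$ with
$$P^0=\sum_{\Lambda'}T_{\chi K_{\Lambda'}},\qquad P^1=\sum_{\Lambda'}T_{(1-\chi)K_{\Lambda'}},$$
where $\Lambda'$ runs over the intersections of $\Lambda$ with blocks. The multiplier of $P^0$ is supported in $|n|\lesssim N$. By Lemma \ref{lem: cube}, and because $\sqrt\lambda$ is Lipschitz on $\Z_{\geq0}^r$, it is bounded by a constant times
$$D^{-r}\sum_{n'\in\Lambda}\Big(1+\frac{|n-n'|}{D}\Big)^{-r-3}\lesssim\frac1{ND}\Big(1+\frac{|\sqrt{\lambda(n)}-N|}{D}\Big)^{-2}.$$
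Split the spectrum into unit windows and apply \eqref{eq: Sogge} and its dual on each. This gives
$$\|P^0\|_{p'\to p}\lesssim N^{2ds-1}\cdot N^{-1}=N^{2ds-2},\qquad p\geq p_0.$$
It follows that $P^1$ satisfies \eqref{eq: endpoint} at $p_0$. Lemma \ref{lem: cube} also gives $|K_{\Lambda'}|\leq|\Lambda|\lesssim N^{r-2}$, so Lemma \ref{lem: kernel} yields
$$\|P^1\|_{1\to\infty}\lesssim N^{d-2-\frac1{20}+\eps}.$$
By interpolation, $\|P^1\|_{p'\to p}\lesssim N^{2ds-2}$ for every $p>p_0$. This proves \eqref{eq: large p}.
\end{proof}

\begin{proof}[Proof of \eqref{eq: res}]
Let $p<\infty$. Interior elliptic estimates at scale $1/N$ give $|f(x)|^p\lesssim N^d\int_{\dist(x,y)<1/N}|f(y)|^p\,dy$. Integrating over $S$ we get $\|f\|_{L^p(S)}\lesssim N^{(d-k)/p}\|f\|_{L^p(M)}$, which also holds for $p=\infty$. Now apply \eqref{eq: large p}.
\end{proof}

\subsection{The Schr\"odinger flow}
\begin{proof}[Proof of the estimate in Theorem \ref{thm: str}]
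Take $l=1$, and let $\Lambda$ consist of the points $(n,-\lambda(n))$ with $n$ in a block of $\Z^r_{\geq0}$. Again put $m=d-r$, and let $s=2/(d+r+4)$, so that $1-(r+2)s=ms/2$. Let $B_j,B_k$ be the two largest entries of $B$. Plancherel's theorem in time, \eqref{eq: local L2} and \eqref{eq: divisor} give $\K_2(\Lambda,B)\lesssim L^\eps(B_jB_k)^{-1/2}$. By \eqref{eq: BD2} and H\"older's inequality,
$$\K_p(\Lambda,B)\lesssim L^\eps(B_jB_k)^{-ms/4}\leq L^\eps\prod_{i=1}^rB_i^{-m_is/2}.$$
The last step uses the hypothesis $m_i\leq m/2$. By Theorem \ref{thm: trans}, $\|e^{it\Delta}g\|_{L^p(\T\times M)}\lesssim L^{ms/2+\eps}\|g\|_{L^2}$ for $g$ with spectrum in the block. At this $p$ we have $ms/2=\frac d2-\frac{d+2}p$. Interpolate with the bounds $1$ at $p=2$ and $O(L^{d/2})$ at $p=\infty$, and sum over the blocks.
\end{proof}

\section{Proof of Theorem \ref{thm: trans}}\label{sec: trans}

\subsection{Spherical functions with a complex pole}
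In the first three subsections, $X$ is a single simply connected CROSS of dimension $m+1$ and diameter $\pi$, and $U$ is the identity component of its isometry group. We recall some facts from \cite[Chapters I and V]{Hel00}. The group $U$ is transitive on the unit tangent bundle. The eigenspaces $\mathcal H_n$ are inequivalent irreducible representations of $U$, and $k(n)=\dim\mathcal H_n$ is a polynomial of degree $m$. The projection onto $\mathcal H_n$ has kernel
$$Z_n(x,y)=k(n)\Phi_n(\dist(x,y)),\qquad \Phi_n(\theta)=\frac{P_n^{(\alpha,\beta)}(\cos\theta)}{P_n^{(\alpha,\beta)}(1)},$$
where $P_n^{(\alpha,\beta)}$ is the Jacobi polynomial, $\alpha=(m-1)/2$ and $\beta=(m'-1)/2$. For spheres $m'=m$. For the projective spaces $m'\in\{1,3,7\}$ and $m'\leq m/2$. The volume density in polar coordinates is proportional to $|\sin(t/2)|^m|\cos(t/2)|^{m'}$.

Koornwinder's integral formula \cite{Koo74} states that for $\alpha>\beta>-1/2$,
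$$\Phi_n(\zeta)=\int q_\zeta^n\,d\nu,\qquad q_\zeta=\cos^2\frac\zeta2-v^2\sin^2\frac\zeta2+iv\cos\phi\sin\zeta.$$
Here $\nu$ is the probability measure on $(v,\phi)\in[0,1]\times[0,\pi]$ proportional to $(1-v^2)^{\alpha-\beta-1}v^{2\beta+1}(\sin\phi)^{2\beta}\,dv\,d\phi$. For $\alpha=\beta$ the same holds with $v=1$ and $d\nu$ proportional to $(\sin\phi)^{2\beta}d\phi$, by Laplace's formula. Both sides are entire in $\zeta$. We rewrite $q_\zeta$ as a convex combination:
$$q_\zeta=A_+e^{i\zeta}+A_0+A_-e^{-i\zeta},\qquad A_\pm=\frac{1+v^2\pm2v\cos\phi}{4},\quad A_0=\frac{1-v^2}{2}.$$
Since $1-A_+\simeq(1-v)+\phi^2$, we have
\begin{align}\label{eq: nu}
\nu\{1-A_+\leq t\}\simeq t^{m/2},\qquad0<t\leq1.
\end{align}

Fix a unit speed geodesic $\gamma:\T\to X$, and put $F_x(\theta)=\cos\dist(x,\gamma(\theta))$. The reproducing property gives
\begin{align}\label{eq: Gram}
\int_XZ_n(x,\gamma(\theta))Z_n(x,\gamma(\theta'))\,dx=k(n)\Phi_n(\theta-\theta').
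\end{align}
Taking Fourier coefficients, we see that $\theta\mapsto Z_n(\cdot,\gamma(\theta))$ is an $\mathcal H_n$-valued trigonometric polynomial of degree $n$. It therefore extends to complex $\theta$, and \eqref{eq: Gram} remains valid. The case $n=1$ shows that $F_x$ is a real trigonometric polynomial of degree at most one.

Fix $0<\eps<1/2$. For $L\geq1$ and $L^{2\eps-1}\leq\eta\leq1$, define
$$E_n(x)=\frac{Z_n(x,\gamma(i\eta))}{\Phi_n(2i\eta)^{1/2}},\qquad w(\theta,x)=\sum_n\psi\Big(\frac{n+1}L\Big)e^{-in\theta}E_n(x).$$
By \eqref{eq: Gram}, $\|E_n\|_{L^2}^2=k(n)$. Writing $uE_n=E_n(u^{-1}\cdot)$, Schur orthogonality gives
\begin{align}\label{eq: Schur}
\int_U\langle g,uE_n\rangle\overline{\langle h,uE_{n'}\rangle}\,du=\delta_{nn'}\langle P_ng,h\rangle.
\end{align}

\subsection{Wave packets}
The next lemma shows that, for times $O(\eta)$, $w$ is a packet of width $\delta$ moving along $\gamma$.

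\begin{lemma}\label{lem: packet}
Let $W=L^m(L\eta)^{-m/4}$ and $\delta=(L^{\eps-1}\eta)^{1/2}$.
\begin{enumerate}
\item $\|w(\cdot,x)\|_{L^1(\T)}\lesssim W$ for all $x$.
\item For each $C_0$ there is $C_1$ such that $|w(\theta,x)|\lesssim L^{-A}$ whenever $|\theta|\leq C_0\eta$ and $\dist(x,\gamma(\theta))\geq C_1\delta$.
\item $\|w(\theta,\cdot)\|_{L^1(X)}\lesssim L^{O(\eps)}L^{m/2}(\eta/L)^{m/4}$ for $|\theta|\leq\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $L$ is large. Since $|F_x|\leq1$ on the real line, $F_x(z)=a\cos(z-t)+b$ with $a\geq0$ and $a+|b|\leq1$. The filled ellipse $\{\cos\zeta:|\operatorname{Im}\zeta|\leq\eta\}$ is convex and contains $[-1,1]$, so it contains $F_x(i\eta)$. Hence
$$F_x(i\eta)=\cos\zeta\quad\text{for some $\zeta$ with}\quad1\leq|e^{i\zeta}|\leq e^\eta,$$
and $Z_n(x,\gamma(i\eta))=k(n)\Phi_n(\zeta)$. From $|q_\zeta|\leq A_+e^\eta+1-A_+$ we get
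\begin{align}\label{eq: damping}
1-e^{-\eta}|q_\zeta|\gtrsim\eta(1-A_+).
\end{align}

Next, $\Theta(n):=e^{-2n\eta}\Phi_n(2i\eta)=\int e^{-n\tau}d\nu$, where
$$\tau=-\log(A_++A_0e^{-2\eta}+A_-e^{-4\eta})\simeq\eta(1-A_+).$$
For real $n\simeq L$, \eqref{eq: nu} gives $\Theta(n)\simeq(L\eta)^{-m/2}$ and $|\Theta^{(j)}(n)|\lesssim_jL^{-j}(L\eta)^{-m/2}$. So the function $b(n)=\psi(\frac{n+1}L)k(n)\Theta(n)^{-1/2}$ satisfies $|b^{(j)}|\lesssim_jL^{m-j}(L\eta)^{m/4}$. We have
$$w(\theta,x)=\int\sum_nb(n)\big(e^{-\eta-i\theta}q_\zeta\big)^n\,d\nu,$$
and repeated summation by parts yields
\begin{align}\label{eq: w}
|w(\theta,x)|\lesssim L^{m+1}(L\eta)^{m/4}\int\big(1+L|1-e^{-\eta-i\theta}q_\zeta|\big)^{-A}d\nu.
\end{align}
By \eqref{eq: nu} and \eqref{eq: damping}, this is $O(LW)$. Integrating first in $\theta$ gains a factor $1/L$, which proves (1).

Put $\varrho=L^{\eps-1}$, so that $\varrho/\eta\leq L^{-\eps}$ and $\delta^2=\varrho\eta$. Let $|\theta|\leq C_0\eta$, $Y=e^{i\zeta}$ and $Y_0=e^{\eta+i\theta}=1+O(\eta)$. By \eqref{eq: w}, $w(\theta,x)=O(L^{-A})$ unless $|q_\zeta-Y_0|\lesssim\varrho$ for some $(v,\phi)$. Suppose this happens. Then $1-A_+\lesssim\varrho/\eta$ by \eqref{eq: damping}. As $|q_\zeta-Y|\lesssim(1-A_+)|1-Y|$, we obtain
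$$|Y-Y_0|\lesssim\varrho+\frac\varrho\eta\big(|Y-Y_0|+\eta\big),$$
and hence $|Y-Y_0|\lesssim\varrho$. Therefore
$$F_x(i\eta)-\cos(i\eta-\theta)=\tfrac12(Y-Y_0)\big(1-(YY_0)^{-1}\big)=O(\varrho\eta).$$
There are real numbers $h_0,h_1,h_2$ such that
$$F_x(z)-\cos(z-\theta)=h_0+h_1\sin z+h_2(\cosh\eta-\cos z).$$
Setting $z=i\eta$ gives $h_0=O(\varrho\eta)$ and $h_1=O(\varrho)$. At $z=\theta+\pi$ the left side is nonnegative, and $\cosh\eta-\cos z\geq\eta^2/2$, so $h_2\geq-C\varrho/\eta$. Setting $z=\theta$ now gives $1-F_x(\theta)\lesssim\varrho\eta$. That is, $\dist(x,\gamma(\theta))\lesssim\delta$, which proves (2).

We have also found that $F_x'(0)-\sin\theta=h_1=O(\varrho)$. The smooth function $x\mapsto F'_x(0)$ equals $\sin t$ at $x=\gamma(t)$, so its gradient is $\gtrsim1$ near $\gamma(\theta)$ when $|\theta|\leq\eta\leq1$. Thus $w(\theta,\cdot)=O(L^{-A})$ outside a set of measure $O(\varrho\delta^m)$. Together with $|w|\lesssim LW$, this proves (3).
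\end{proof}

\subsection{Packets through two points}
Let $\operatorname{d}_L(\theta)=\dist(\theta,\{0,\pi\})+1/L$. An arc $I\subset\T$ with centre $\theta_I$ is called a \textit{Whitney arc} for $L$ if its length is $\rho=\operatorname{d}_L(\theta_I)/10$. Then $\operatorname{d}_L\simeq\rho$ on the concentric arc $3I$. There is a partition of unity $\{\chi_I\}$ subordinate to $O(\log2L)$ Whitney arcs, with $|\chi_I^{(j)}|\lesssim_j\rho^{-j}$.

\begin{lemma}\label{lem: two points}
Let $I$ be a Whitney arc of length $\rho$, and let $J_1=[0,\rho]$ and $J_2=I+J_1$. For a suitable choice of $\eta$, and all $x,y\in X$,
$$\frac1\rho\int_U\|w(\cdot,u^{-1}x)\|_{L^1(J_1)}\|w(\cdot,u^{-1}y)\|_{L^1(J_2)}\,du\lesssim L^{O(\eps)}\Big(\frac L\rho\Big)^{m/2}.$$
\end{lemma}

\begin{proof}
In \textit{Case 1}, $X$ is a sphere or $|\theta_I|\leq\pi/2$, and we take $\eta=\min\{1,10L^{2\eps}\rho\}$. In \textit{Case 2}, $X$ is a projective space and $|\theta_I-\pi|<\pi/2$, and we take $\eta=1$. In both cases the conclusion of Lemma \ref{lem: packet}(2) holds for all $\theta\in J_1\cup J_2$. For a sphere and $\theta$ near $\pi$, this follows from $w(\theta+\pi,x)=w(\theta,-x)$. So the left side is $O(\rho^{-1}W^2\Pi+L^{-A})$, where $\Pi$ is the probability that the random geodesic $u\gamma$ comes within $C_1\delta$ of $x$ at a time in $J_1$ and within $C_1\delta$ of $y$ at a time in $J_2$.

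Choose a $\delta$-net in $J_1$ with $O(1+\rho/\delta)$ points. For a point $\sigma$ of the net, $x'=u\gamma(\sigma)$ is within $O(\delta)$ of $x$ with probability $O(\delta^{m+1})$. Given $x'$, the direction $\xi$ of the geodesic at $x'$ is uniformly distributed. Let $\Xi$ be the set of $\xi$ such that $\exp_{x'}(t\xi)$ is within $C_1\delta$ of $y$ for some $t\in J_2-J_1=3I$. For $\xi\in\Xi$, the geodesic stays in the ball of radius $(C_1+1)\delta$ about $y$ during $[t-\delta,t+\delta]$. Computing the volume of this ball in polar coordinates about $x'$, we get
$$|\Xi|\,\delta\,\mathcal A\lesssim\delta^{m+1},\qquad\mathcal A=\inf_{t\in3I}(\delta+|t|)^m(\delta+|t-\pi|)^{m'},$$
with distances taken in $\T$. Hence $\Pi\lesssim(1+\rho/\delta)\delta^{2m+1}/\mathcal A$, and
$$\rho^{-1}W^2\Pi\lesssim L^{m\eps}\Big(1+\frac\delta\rho\Big)\frac{(L\eta)^{m/2}}{\mathcal A}.$$
Note that $1/L\leq\delta\leq\eta$. In Case 1, $\mathcal A\gtrsim\rho^m$ and $\eta\lesssim L^{2\eps}\rho$, which gives the claim. In Case 2, $\mathcal A\gtrsim(\delta+\rho)^{m'}$. Since $1\leq m'\leq m/2$, we get $(1+\delta/\rho)/\mathcal A\lesssim\rho^{-m'}\leq\rho^{-m/2}$, and the claim follows again.
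\end{proof}

\subsection{The upper bound}
We return to $M\times\T^l$ and a fixed block. Now $U=U_1\times\cdots\times U_r$. For $\kappa$ on $\T^{r+l}$, let $\|\kappa*\|_{p'\to p}$ denote the norm of convolution with $\kappa$.

\begin{proposition}\label{prop: key}
Let $I_j$ be a Whitney arc for $L_j$, of length $\rho_j$. If $\kappa$ is supported in $I_1\times\cdots\times I_r\times\T^l$, then for $2\leq p\leq\infty$,
$$\|T_\kappa\|_{p'\to p}\lesssim L^\eps\prod_{j=1}^r\Big(\frac{L_j}{\rho_j}\Big)^{m_js}\|\kappa*\|_{p'\to p}.$$
\end{proposition}

\begin{proof}
On $M_j$ take the packet $w_j$ and the arcs $J_{1,j},J_{2,j}$ of Lemma \ref{lem: two points}. For $k=1,2$ and $(u,\theta,t)\in U\times\T^r\times\T^l$, define
$$\mathcal R_kg(u;\theta,t)=\int_Mg(x,t)\prod_{j=1}^r\Big(\frac{2\pi}{\rho_j}\Big)^{1/2}\mathbf 1_{J_{k,j}}(\theta_j)\,\overline{w_j(\theta_j,u_j^{-1}x_j)}\,dx.$$
By \eqref{eq: Schur}, $\mathcal R_k$ maps $L^2(M\times\T^l)$ to $L^2(U\times\T^{r+l})$ with norm $O(1)$. Let $\vartheta\in\operatorname{supp}\kappa$. If $\sigma_j\in J_{1,j}$, then $\sigma_j+\vartheta_j\in J_{2,j}$. So \eqref{eq: Schur} also gives
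$$\int_U\int_{\T^{r+l}}\mathcal R_1g(u;\sigma)\overline{\mathcal R_2h(u;\sigma+\vartheta)}\,d\sigma\,du=\sum_n\Psi(n)^2e^{-in\cdot\vartheta}\langle P_ng,h\rangle.$$
Integrating against $\kappa(\vartheta)$, we obtain the exact identity
$$\langle T_\kappa g,h\rangle=\int_U\langle\kappa*\mathcal R_1g(u),\mathcal R_2h(u)\rangle_{L^2(\T^{r+l})}\,du.$$
Since $\eps$ is arbitrary, it suffices to show that
\begin{align}\label{eq: bilinear}
\int_U\|\mathcal R_1g(u)\|_{L^{p'}}\|\mathcal R_2h(u)\|_{L^{p'}}\,du\lesssim L^{O(\eps)}\prod_j\Big(\frac{L_j}{\rho_j}\Big)^{m_js}\|g\|_{L^{p'}}\|h\|_{L^{p'}}.
\end{align}
For $p'=2$ this follows from the Cauchy--Schwarz inequality. For $p'=1$ it follows from Fubini's theorem and Lemma \ref{lem: two points} on each factor. The left side of \eqref{eq: bilinear} is the norm of $u\mapsto\mathcal R_1g(u)\otimes\mathcal R_2h(u)$ in $L^1(U;L^{p'}(\T^{r+l}\times\T^{r+l}))$, and this function is bilinear in $(g,h)$. Bilinear complex interpolation \cite[Theorems 4.4.1 and 5.1.2]{BL76}, with weight $2s$ on the endpoint $p'=1$, proves \eqref{eq: bilinear}.
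\end{proof}

Below, $\chi_{\mathbf I}(\theta)=\prod_j\chi_{I_j}(\theta_j)$ runs over the product partition of unity. It has $O(L^\eps)$ members.

\begin{proof}[Proof of Lemma \ref{lem: kernel}]
We always have $\rho_j\gtrsim1/L$. If $\chi_{\mathbf I}\kappa\neq0$, then $\rho_j\gtrsim1/D$ for some $j$. Apply Proposition \ref{prop: key} with $p=\infty$ to each $\chi_{\mathbf I}\kappa$, and use $m_j\geq1$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm: trans}]
Fix $\mathbf I$ and let $B_j=\max\{1,1/(10\rho_j)\}$, so that $1\leq B_j\leq L_j$ and $B_j\simeq1/\rho_j$. Partition $\T^{r+l}$ into sets $R$, each the product of $\T^l$ and a box with sides $\simeq\rho_j$, and each contained in a translate of $R_B$. Convolution with $K_\Lambda$ is a translation invariant orthogonal projection. So $G\mapsto\mathbf 1_R\,(K_\Lambda*(\mathbf 1_{R'}G))$ has $L^{p'}\to L^p$ norm at most $\K_p(\Lambda,B)^2$, for any $R$ and $R'$.

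Since $\sum_k|\widehat{\chi_{\mathbf I}}(k)|\lesssim1$, expanding $\chi_{\mathbf I}$ in its Fourier series gives the same bound, up to a constant, with $\chi_{\mathbf I}K_\Lambda$ in place of $K_\Lambda$. For this kernel each $R$ interacts with $O(1)$ sets $R'$, and conversely. As $p'\leq p$, it follows that
$$\|(\chi_{\mathbf I}K_\Lambda)*\|_{p'\to p}\lesssim\K_p(\Lambda,B)^2.$$
Proposition \ref{prop: key} now gives
$$\|P_\Lambda\|_{2\to p}^2=\|T_{K_\Lambda}\|_{p'\to p}\leq\sum_{\mathbf I}\|T_{\chi_{\mathbf I}K_\Lambda}\|_{p'\to p}\lesssim L^{2\eps}\mathcal C_p(\Lambda)^2.\qedhere$$
\end{proof}

\subsection{The lower bound}
Fix $B$ with $1\leq B_j\leq L_j$, and let $w_j$ be the packet on $M_j$ with $\eta_j=\min\{1,L_j^{2\eps}/B_j\}$. For $G$ supported in $R_B$, put
$$g(x,t)=\prod_jL_j^{-m_j/2}\int_{\T^r}G(\theta,t)\prod_jw_j(\theta_j,x_j)\,d\theta.$$
Since $\|E_n\|_{L^2}^2=k(n)$, we have $\|g\|_{L^2}\lesssim\|G\|_{L^2}$ and $\|P_\Lambda g\|_{L^2}\simeq\|\widehat G\|_{\ell^2(\Lambda)}$. Lemma \ref{lem: packet}(3) gives $\|g\|_{L^1}\lesssim L^{O(\eps)}\prod_j(L_jB_j)^{-m_j/4}\|G\|_{L^1}$. By interpolation,
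$$\|\widehat G\|_{\ell^2(\Lambda)}\lesssim\|P_\Lambda\|_{p'\to2}\|g\|_{L^{p'}}\lesssim L^{O(\eps)}\|P_\Lambda\|_{2\to p}\prod_j(L_jB_j)^{-m_js/2}\|G\|_{L^{p'}}.$$
By duality, the supremum of $\|\widehat G\|_{\ell^2(\Lambda)}/\|G\|_{L^{p'}}$ over such $G$ is $\K_p(\Lambda,B)$. This completes the proof of Theorem \ref{thm: trans}. \qed

\section{Proof of Theorem \ref{thm: torus}}\label{sec: torus}

\subsection{Weyl sums}
Fix a nonnegative $\phi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-4,4]$, and a positive integer $c$. For numbers $v,B\geq1$, let
$$S(t)=\frac1B\Big|\sum_{x\in\Z}\phi\Big(\frac{x-v}B\Big)e^{2\pi ictx^2}\Big|\lesssim1,\qquad t\in\mathbb R/\Z.$$
Write $t=b/q+\xi$ with $(b,q)=1$, and put $y=1+B^2|\xi|$. Apply Poisson summation in the residue classes modulo $q$. The Gauss sums that arise are $O(q^{1/2})$, so
$$S(t)\lesssim q^{-1/2}\sum_{k\in\Z}\Big|\int\phi(z)e^{2\pi i\left(c\xi B^2z^2+B(2cv\xi-k/q)z\right)}dz\Big|.$$
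Van der Corput's lemma and integration by parts then give
\begin{align}\label{eq: Weyl}
S(t)\lesssim(qy)^{-1/2}\sum_{k\in\Z}\Big(1+\frac B{qy}|2cqv\xi-k|\Big)^{-2}.
\end{align}
We record two consequences. First, suppose that $B\leq v$ and $|\xi|\leq1/(4cqv)$. Then $qy\leq q+B$, and $0$ is a nearest integer to $2cqv\xi$. Hence
\begin{align}
S(t)&\lesssim q^{-1/2}(1+q/B),\label{eq: major 1}\\
S(t)&\lesssim q^{-1/2}(1+vB|\xi|)^{-1/2}\qquad\text{if }q\leq B.\label{eq: major 2}
\end{align}

Second, every $t$ has a Dirichlet approximation with $q\leq B$ and $|\xi|\leq1/(qB)$, and then $qy\leq2B$. For dyadic $Q,Y\geq1$ with $QY\leq2B$, let $\mathfrak A(Q,Y)$ be the set of $t$ having such an approximation with $Q\leq q<2Q$ and $Y\leq y<2Y$. This set involves $O(Q^2)$ fractions, and $|\xi|\lesssim Y/B^2$ on it. The sum in \eqref{eq: Weyl} is dominated there by a bounded function of $\xi$ with period $1/(2cqv)$ and mean $O(QY/B)$. Therefore
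\begin{align}\label{eq: arcs}
\sup_{\mathfrak A(Q,Y)}S\lesssim(QY)^{-1/2},\qquad\int_{\mathfrak A(Q,Y)}S\lesssim(QY)^{-1/2}\Big(\frac{Q^3Y^2}{B^3}+\frac{Q^2Y}{vB}\Big).
\end{align}

Now let $\Lambda\subset\Z^r_{\geq0}$ lie in a level set of $\lambda$, and let $\mathcal Q$ be a translate of $\prod_j[-B_j,B_j]$ containing a point $n^0\in\Lambda$. Let $S_j$ be the sum above with parameters $c_j$, $B_j$ and $v_j=2n_j^0+a_j$. Orthogonality in $t$ gives
\begin{align}\label{eq: circle}
\frac{|\Lambda\cap\mathcal Q|}{B_1\cdots B_r}\leq\int_0^1S_1(t)\cdots S_r(t)\,dt.
\end{align}

\begin{proof}[Proof of Lemma \ref{lem: cube}]
Take $B_j=D$ for all $j$. Some $v_j$ is $\gtrsim N$. Use the integral bound in \eqref{eq: arcs} for this index and the supremum bound for four others. Then \eqref{eq: circle} is at most a constant times
$$\sum_{QY\leq2D}\Big(\frac{Q^{1/2}}{Y^{1/2}D^3}+\frac1{Q^{1/2}Y^{3/2}ND}\Big)\lesssim D^{-5/2}+\frac1{ND}\lesssim\frac1{ND}.\qedhere$$
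\end{proof}

\subsection{Lattice points in boxes}
Let $\Lambda$, $B$ and $H_j$ be as in Theorem \ref{thm: torus}. Relabel the coordinates so that $H_1\geq\cdots\geq H_r$, and put $H_6=1$ if $r=5$. Note that $H_j\leq B_j\leq L$ for $j\leq r$.

\begin{lemma}\label{lem: box}
With $Q_0=H_2^2/L$, we have
$$\mu(\Lambda,B)\lesssim\frac{L^\eps}{H_1}\min\left\{\frac1{H_2},\ \frac1{(H_3H_4H_5H_6)^{1/2}}+\frac1L\Big(1+\frac{Q_0}{H_3}\Big)\Big(1+\frac{Q_0}{H_4}\Big)\right\}.$$
\end{lemma}

\begin{proof}
On $\Lambda\cap\mathcal Q$ we have $x_j=2n_j+a_j\simeq L_j$, and $\sum_{j\geq2}c_jx_j^2$ varies by $O(LH_2)$. Hence $x_1$ varies by $O(LH_2/L_1)$. If $H_1>H_2$, replace $B_1$ by $LH_2/L_1=B_1H_2/H_1$. The new vector $B'$ satisfies $\mu(\Lambda,B)\lesssim(H_2/H_1)\mu(\Lambda,B')$. So we may assume that $H_1=H_2$. If $H_2=1$ there is nothing to prove. Otherwise $L_1B_1=L_2B_2=LH_2$.

The first bound now follows from \eqref{eq: divisor}. For the second we use \eqref{eq: circle}, in which $B_j\leq L_j\leq v_j\lesssim L_j$. Choose a constant $c_0>0$ with $c_0/L_j\leq1/(4c_jv_j)$ for all $j$. Let $\mathfrak M$ be the set of $t=b/q+\xi$ with $q\leq Q_0$ and $|\xi|\leq c_0/(qL)$, and let $\mathfrak m$ be its complement.

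Since $Q_0\leq H_2\leq\min\{B_1,B_2\}$, on $\mathfrak M$ we can apply \eqref{eq: major 2} to $S_1,S_2$ and \eqref{eq: major 1} to $S_3,S_4$. Thus
\begin{align*}
\int_{\mathfrak M}S_1S_2S_3S_4&\lesssim\Big(1+\frac{Q_0}{H_3}\Big)\Big(1+\frac{Q_0}{H_4}\Big)\sum_{q\leq Q_0}\frac1q\int_{-1}^1\frac{d\xi}{1+LH_2|\xi|}\\
&\lesssim\frac{L^\eps}{LH_2}\Big(1+\frac{Q_0}{H_3}\Big)\Big(1+\frac{Q_0}{H_4}\Big).
\end{align*}
By H\"older's inequality, applied to the $S_j$ with $j\leq\min\{6,r\}$, it remains to prove that
\begin{align}\label{eq: minor}
\int_{\mathfrak m}S_j^6\lesssim L^\eps H_j^{-3}.
\end{align}
We may assume that $H_j>1$, so that $v_jB_j\simeq LH_j$. By \eqref{eq: arcs}, with Dirichlet approximations taken at level $B_j$,
\begin{align}\label{eq: sixth}
\int_{\mathfrak A(Q,Y)}S_j^6\lesssim\frac1{YB_j^3}+\frac1{QY^2v_jB_j}.
\end{align}
The first term is at most $H_j^{-3}$, and there are $O(L^\eps)$ pairs $(Q,Y)$. The approximation of any $t\in\mathfrak m$ falls into one of three cases.

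\textbf{Case 1.} $q>Q_0$. Then $Q\gtrsim H_j^2/L$, and the second term in \eqref{eq: sixth} is $O(H_j^{-3})$.

\textbf{Case 2.} $|\xi|\geq c_0/(qL_j)$. Then $QYv_j\gtrsim B_j^2$, and the second term is dominated by the first.

\textbf{Case 3.} $c_0/(qL)<|\xi|<c_0/(qL_j)$. Then \eqref{eq: major 2} applies. The total contribution of these $t$ is at most a constant times
$$\sum_{q\leq B_j}q\int_{|\xi|>c_0/(qL)}(qLH_j|\xi|)^{-3}d\xi\lesssim\frac{B_j}{LH_j^3}\leq H_j^{-3}.$$
This proves \eqref{eq: minor}.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm: torus}]
We may assume that $L$ is large. Write $\mu=\mu(\Lambda,B)$, $\K=\K_p(\Lambda,B)$ and $p_1=2(r+1)/(r-1)$. We interpolate between $L^2$ and $L^{p_1}$ in two ways. The weight on $L^{p_1}$ is $(r+1)s$, and the weight on $L^2$ is $1-(r+1)s=(\omega-2)s/2$. First, \eqref{eq: local L2} and \eqref{eq: BD1} give
\begin{align}\label{eq: first}
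\K^2\lesssim L^\eps\mu^{(\omega-2)s/2}.
\end{align}
Second, let $F$ have frequencies in $\Lambda$. On the spectrum of $\varphi F$, the form $\sum_jc_jn_j^2$ is within $O(LH_1)$ of a fixed number comparable to $L^2$. So this spectrum lies in $O(H_1)$ unit windows for $(-\sum_jc_j\partial_j^2)^{1/2}$. By \eqref{eq: Sogge} on the torus, $\|\varphi F\|_{L^{p_1}}^2\lesssim H_1L^{(r-1)/(r+1)}\|\varphi F\|_{L^2}^2$. With \eqref{eq: local L2} this gives
\begin{align}\label{eq: second}
\K^2\lesssim\mu\,H_1^{(r+1)s}L^{(r-1)s}.
\end{align}
We show that one of these two bounds always suffices.

Write $H_2=L^\tau$, $H_1=L^{\tau+h}$, and $H_j=L^{\tau-\delta_j}$ for $j\geq3$. Then $h\geq0$ and $0\leq\delta_3\leq\delta_4\leq\cdots$. Put $z=1-\tau\geq0$ and $\Sigma=\sum_{j=3}^r\omega_j\delta_j$. The goal is
$$\K^2\lesssim L^{-s(\omega\tau+\omega_1h-\Sigma)+\eps}.$$
Lemma \ref{lem: box} says that $\mu\lesssim L^{-(2\tau+h+G)+\eps}$, where $G=\max\{0,\min\{G_1,G_2\}\}$ and
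$$G_1=\tau-\tfrac12(\delta_3+\delta_4+\delta_5+\delta_6),\qquad G_2=z-(\delta_3-z)_+-(\delta_4-z)_+.$$
Thus \eqref{eq: first} suffices if
$$(\omega-2)(2\tau+h+G)\geq2(\omega\tau+\omega_1h-\Sigma),$$
and, since $2/s=\omega+2r$, \eqref{eq: second} suffices if
$$(\omega+2r)(2\tau+h+G)\geq2(\omega\tau+\omega_1h-\Sigma)+2(r+1)(\tau+h)+2(r-1).$$
In each inequality, the coefficient of $h$ on the left exceeds that on the right by $\omega-2-2\omega_1\geq0$. So it is enough to verify one of
\begin{align}
(\omega-2)G+2\Sigma&\geq4\tau,\label{eq: A}\\
(\omega+2r)G+2\Sigma&\geq2(r-1)z.\label{eq: B}
\end{align}

\textbf{Case 1.} $G\geq G_1$. If $r\geq6$, then $\omega\geq6$. As $G\geq0$, the left side of \eqref{eq: A} is at least $4G+2(\delta_3+\cdots+\delta_6)\geq4\tau$. If $r=5$, then $\omega\geq10$, $\omega_j\geq2$ and $\delta_6=\tau$, and the left side is at least $8G+4(\delta_3+\delta_4+\delta_5)\geq4\tau$. So \eqref{eq: A} holds.

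\textbf{Case 2.} $G\geq G_2$. Put $y=(\delta_3+2\delta_4)/4$. Since $\delta_4\geq y$,
$$\Sigma\geq\delta_3+(r-3)\delta_4=4y+(r-5)\delta_4\geq(r-1)y.$$
We claim that $G\geq z-y$. This is clear if $y\geq z$. If $y<z$, then $\delta_3<4z/3$ and $\delta_4<2z$. Hence $(\delta_3-z)_+\leq\delta_3/4$ and $(\delta_4-z)_+\leq\delta_4/2$, and so $G_2\geq z-y$. The left side of \eqref{eq: B} is therefore at least $2(r-1)(G+y)\geq2(r-1)z$. So \eqref{eq: B} holds, and the theorem is proved.
\end{proof}

\section{Sharpness}\label{sec: sharp}
All the examples use only even $n_j$, so they descend to real projective factors. Let $L$ be a large power of $2$.

Take $\Lambda=\{(L,\ldots,L)\}$ and $B=(1,\ldots,1)$, so that $\K_p(\Lambda,B)\simeq1$. The lower bound in Theorem \ref{thm: trans} provides a joint eigenfunction $f$, with $N\simeq L$, such that
\begin{align}\label{eq: beam}
\|f\|_{L^p(M)}\gtrsim N^{\frac{d-r}2s-\eps}\|f\|_{L^2(M)}.
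\end{align}
So the exponent in \eqref{eq: small p} cannot be lowered, for any metric. If instead we take $B_j=L$ for one factor of dimension $d_{\max}$, then $\K_p(\Lambda,B)\simeq L^{-1/p}$, and the right side of \eqref{eq: beam} is multiplied by $N^{((d_{\max}+1)s-1)/2}$. At $p_c$ this is a positive power of $N$ when $2d_{\max}>d+r-2$, as claimed in Remark \ref{rem: limits}.

Now let the metric be rational, so that the $c_j$ may be taken to be integers. On the set $\Gamma=([L,2L]\cap2\Z)^r$ the function $\lambda$ takes $O(L^2)$ values. Hence some value $N^2\simeq L^2$ is taken $\gtrsim N^{r-2}$ times. The corresponding eigenspace has dimension $\gtrsim N^{r-2}N^{d-r}=N^{d-2}$. Let $f$ be its $L^2$-normalized reproducing kernel at a point $x_0$. By homogeneity,
$$f(x_0)=\|f\|_{L^\infty}\gtrsim N^{\frac{d-2}2}.$$
Since $|\nabla f|\lesssim N\|f\|_{L^\infty}$, the same lower bound holds on a ball of radius $\simeq1/N$ about $x_0$. This shows that \eqref{eq: large p} is sharp. Choosing $x_0\in S$ shows that \eqref{eq: res} is sharp.

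Finally, consider Theorem \ref{thm: str}. The data in \eqref{eq: beam} show that $\sigma\geq\frac{d-r}2s$ is necessary. Next let $g$ be the kernel of $P_\Gamma$ with one variable fixed at $x_0$, so that $\|g\|_{L^2}\simeq L^{d/2}$. Each $\Phi_n(\theta)$ is a convex combination of the functions $\cos k\theta$, $0\leq k\leq n$, so $\Phi_n(\theta)\geq1/2$ for $|\theta|\leq1/n$. It follows that $|e^{it\Delta}g(x)|\gtrsim L^d$ when $|t|\leq cL^{-2}$ and $\dist(x,x_0)\leq cL^{-1}$, for a small constant $c>0$. Hence $\sigma\geq\frac d2-\frac{d+2}p$ is necessary as well.

\end{document}
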